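\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title[Entropy of reversible homoclinic tangles]{Reversible homoclinic tangles have positive topological entropy for any number of center directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study reversible vector fields with a normally hyperbolic $d$-parameter family of symmetric periodic orbits. We prove that a strongly transverse homoclinic orbit forces positive topological entropy for every $d$. This answers a question of Homburg, Lamb and Turaev, who treated $d=1$. The orbits that make their excursions at least $K$ returns apart carry the entropy of the corresponding hyperbolic horseshoe, up to an error that is exponentially small in $K$. With one unstable direction, the stable and unstable manifolds may have a tangency of any finite order.
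\end{abstract}

\maketitle

\section{Introduction}

A transverse homoclinic orbit to a hyperbolic periodic orbit is accompanied by a horseshoe, and hence by positive topological entropy \cite{sma65,shi67}. In reversible systems this criterion is often unavailable, because symmetric periodic orbits tend to come in families \cite{dev76} and are then not hyperbolic. The number $d$ of parameters is one if the fixed point manifold of the involution has half the dimension of the phase space, and it is larger if that manifold is larger. No first integral need exist. An orbit that follows a homoclinic loop many times can therefore creep along the family and escape, and it is not evident that enough orbits remain to produce entropy.

Homburg and Lamb \cite{homlam06} found infinitely many sheets of symmetric periodic orbits near such a tangle, and horseshoes after a $C^1$-small perturbation. Homburg, Lamb and Turaev \cite{hlt} proved that the entropy is positive for smooth systems with $d=1$. Their argument uses the order of the parameter interval: if some itinerary moves orbits to the right, its mirror image moves them to the left, and the two can be played against each other. They asked whether the entropy is always positive when $d>1$. We show that it is, and we determine its asymptotic value.

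Our setting is as follows. Let $f$ be a vector field of class $C^{1+\alpha}$, $0<\alpha\le1$, on a manifold $M$. Let $R$ be a smooth involution of $M$ with
\[
DR(x)f(x)=-f(Rx),
\]
and suppose that all components of its fixed point manifold $\Fix R$ have the same dimension. An orbit is symmetric if $R$ maps it to itself.

We call a symmetric periodic orbit $\gamma$ \emph{of type $(m,d)$}, where $m\ge1$ and $d\ge0$, if it lies in a $d$-parameter family $\mathcal P$ of symmetric periodic orbits and has $2m$ hyperbolic normal directions. To be precise, consider the return map to an $R$-invariant cross-section through $p\in\gamma\cap\Fix R$. It is required to have a $d$-dimensional $C^1$ manifold $P\subset\Fix R$ of fixed points through $p$, with the remaining $2m$ multipliers at $p$ off the unit circle. Since $R$ exchanges the stable and unstable spaces, both have dimension $m$, and
\[
\dim M=2m+d+1,\qquad \dim\Fix R=m+d .
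\]
We write $V^s(\gamma)$ and $V^u(\gamma)$ for the $(m+1)$-dimensional manifolds of orbits that tend exponentially to $\gamma$ in forward and in backward time. Their unions over the family are $C^1$ manifolds $V^s(\mathcal P)$ and $V^u(\mathcal P)$ of dimension $m+d+1$, see \cite{hps}.

Let $\gamma_-$ and $\gamma_+$ be two orbits of type $(m,d)$, possibly equal, in families $\mathcal P_-$ and $\mathcal P_+$. A nonperiodic orbit $\eta\subset V^u(\gamma_-)\cap V^s(\gamma_+)$ is a \emph{strongly transverse connection} if, along $\eta$,
\begin{equation}\label{e:st}
V^u(\gamma_-)\pitchfork V^s(\mathcal P_+)\quad\text{and}\quad V^u(\mathcal P_-)\pitchfork V^s(\gamma_+),
\end{equation}
compare \cite{geltur17}. If $\eta$ is symmetric, then $\gamma_-=\gamma_+=\gamma$, and \eqref{e:st} amounts to
\[
V^u(\gamma)\pitchfork\Fix R\quad\text{and}\quad V^u(\mathcal P)\pitchfork V^s(\mathcal P).
\]
For $d=1$ this is the hypothesis used in \cite{hlt}.\footnote{See the coordinates at the end of Section~3 of the arXiv version. The introduction there spells out, in place of the second condition, only that the tangent spaces of $V^u(\gamma)$ and $V^s(\gamma)$ share no direction other than $f$. That alone is not sufficient, see Section~\ref{ss:coincide}.}

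\begin{theorem}\label{t:main}
Let $\eta$ be a strongly transverse connection between symmetric periodic orbits $\gamma_-,\gamma_+$ of type $(m,d)$ of a reversible $C^{1+\alpha}$ vector field, with $m$ and $d$ arbitrary. Then every neighbourhood of $\gamma_-\cup\gamma_+\cup\eta\cup R\eta$ contains a compact invariant set on which the flow has positive topological entropy.
\end{theorem}

The case of a symmetric homoclinic orbit answers the question in \cite{hlt}. In that case we can also say how much entropy there is. Let $\Pi$ be the return map to a cross-section $S=S_0\cup S_1$, where $S_0$ cuts $\gamma$ and $S_1$ is a small disc that cuts $\eta$ at its symmetric point; details are in Section~\ref{s:pte}. Let $U$ be a compact neighbourhood of $(\gamma\cup\eta)\cap S$ in $S$. Denote by $\Lambda_K$ the set of points whose full $\Pi$-orbit lies in $U$ and whose visits to $S_1$ are at least $K$ iterates apart.

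For a hyperbolic tangle and large $K$, this set is a copy of the subshift $\Sigma_K\subset\{0,1\}^{\mathbb Z}$ in which the symbols $1$ are at least $K$ places apart. The entropy $h_K$ of $\Sigma_K$ is given by
\begin{equation}\label{e:hK}
\sum_{k\ge K}e^{-kh_K}=1,\qquad\text{so that}\quad h_K\sim\frac{\log K}{K}.
\end{equation}
It turns out that drift along the family costs almost none of this entropy.

\begin{theorem}\label{t:sharp}
In the setting of Theorem~\ref{t:main}, let $\eta$ be symmetric. For every sufficiently small $U$ there are $C>0$ and $0<\theta<1$ such that, for all large $K$,
\[
\bigl|\htop(\Pi|\Lambda_K)-h_K\bigr|\le C\theta^K .
\]
\end{theorem}

This is new also for $d=1$. The error cannot be replaced by one that decays faster than every exponential (Proposition~\ref{p:deficit}).

When there is one unstable direction, as for the flows on $\RR^4$ in \cite{hlt}, the manifolds $V^u(\mathcal P)$ and $V^s(\mathcal P)$ need not be transverse.

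\begin{theorem}\label{t:tangent}
Let $f$ be $C^\infty$ and let $\gamma$ be of type $(1,d)$. Suppose that $V^u(\gamma)$ meets $\Fix R$ transversely at $q\notin\gamma$, and let $\eta$ be the orbit of $q$. Assume that either
\begin{enumerate}[(i)]
\item $V^u(\gamma)$ has contact of finite order with $V^s(\mathcal P)$ along $\eta$, or
\item $f$ and $R$ are analytic, and the local sheets of $V^u(\mathcal P)$ and $V^s(\mathcal P)$ at $q$ do not coincide.
\end{enumerate}
Then every neighbourhood of $\gamma\cup\eta$ contains a compact invariant set of positive topological entropy.
\end{theorem}

The proof of Theorem~\ref{t:main} counts orbits and makes no attempt to steer them. Suppose we have $N$ orbit segments of length $L$ that begin and end on $\Fix R$. If two of them end at nearly the same point, we can run through the first and return along the mirror image of the second. By the Cauchy--Schwarz inequality there are at least $N^2/L^{\mathrm{const}}$ pairs whose endpoints agree up to a fixed negative power of $L$. So doubling the length costs only $O(L^{-1}\log L)$ in entropy, and these costs are summable. For such a modest accuracy to allow shadowing, the derivative in the center directions must stay bounded. We achieve this by carrying a center frame along each segment and matching the frames as well as the points.

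The counting step is the one familiar from return probabilities of symmetric random walks, a subject going back to Kesten \cite{kes59}. Lifting the dynamics to a bundle in order to control all center exponents is an idea used by Bochi, Bonatti and D\'iaz \cite{bbd}. They obtain sets of positive entropy with zero fiber exponents under controllability assumptions. Here reversibility takes the place of such assumptions.

As explained in \cite{hlt}, nonholonomic mechanics supplies systems with $d>1$. Take a natural Lagrangian in $N$ coordinates with $r$ independent linear velocity constraints, and let $R$ reverse the velocities. A regular energy level has dimension $2N-r-1$, and if it meets $\Fix R$ it does so in dimension $N-1$. Hence $d=r$. The result of \cite{hlt} concerns one constraint, while Theorems~\ref{t:main} and~\ref{t:sharp} allow any number. It does matter that every orbit of the family is symmetric. If $R$ permutes the orbits nontrivially, as it must when $2\dim\Fix R<\dim M-1$, the entropy can vanish (Section~\ref{ss:zero}).

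We do not prove that an iterate of $\Pi$ has an invariant set that factors onto a full shift. We also do not know whether Theorem~\ref{t:main} holds for vector fields that are only $C^1$.

\section{Positive topological entropy}\label{s:pte}

Here we prove Theorem~\ref{t:main} and the lower bound in Theorem~\ref{t:sharp}. We rely on two technical propositions, whose proofs are in Section~\ref{s:shadow}. The letters $C>0$ and $\theta\in(0,1)$ denote constants that may change from line to line. They do not depend on the orbit segments considered or on their lengths.

Put $\Delta=\gamma_-\cup\gamma_+\cup\eta\cup R\eta$. Choose $p_\pm\in\gamma_\pm\cap\Fix R$, equal if $\gamma_-=\gamma_+$. Choose $q\in\eta$, with $q\in\Fix R$ if $\eta$ is symmetric. Near a point of $\Fix R$ there are coordinates in which $R$ is orthogonal \cite{boc45}. The hyperplane perpendicular to $f$ at that point is then $R$-invariant.

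We can thus take a cross-section $S=S_0\cup S_1$ consisting of finitely many small open discs with disjoint closures, such that $RS_0=S_0$, $RS_1=S_1$ and
\[
S\cap\gamma_\pm=\{p_\pm\}\subset S_0,\qquad S_1\cap\Delta=\{q,Rq\}.
\]
We choose the radii so that the boundaries of the discs miss $\Delta$. Using charts, we regard $S$ as a union of separated balls in $\RR^n$, $n=2m+d$, on each of which $R$ is an affine isometry. We also write $R$ for its derivative acting on tangent vectors.

The first return map $\Pi$ is a $C^{1+\alpha}$ diffeomorphism on a neighbourhood of the compact set
\[
\Gamma=S\cap\Delta=\{p_-,p_+\}\cup\{q_j,Rq_j\;;\;j\in\mathbb Z\},\qquad q_j=\Pi^jq .
\]
It satisfies $\Pi R\Pi=R$ and has bounded return time. The \emph{itinerary} of a sequence $(x_i)$ in $S$ is the sequence $(\omega_i)$ with $x_i\in S_{\omega_i}$.

\subsection{Center frames}

Let $\hat S=S\times\RR^{n\times d}$, with the maximum of the Euclidean norm and the operator norm. Define
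\[
\hat\Pi(x,V)=(\Pi x,D\Pi(x)V),\qquad \hat R(x,V)=(Rx,RV).
\]
Then $\hat R$ is a local isometry and $\hat\Pi\hat R\hat\Pi=\hat R$. The connection $\eta$ lifts to a connection between symmetric fixed points of $\hat\Pi$.

\begin{proposition}\label{p:frames}
There are $n\times d$ matrices $V,V_-,V_+$ of rank $d$ such that the points $\hat p_\pm=(p_\pm,V_\pm)$ are fixed by $\hat\Pi$ and by $\hat R$, and $\hat q_j=\hat\Pi^j(q,V)$ satisfies
\[
|\hat q_{\pm j}-\hat p_\pm|\le C\theta^j,\qquad j\ge0 .
\]
If $\eta$ is symmetric, then $\hat R\hat q_j=\hat q_{-j}$ and $\hat p_-=\hat p_+$.
\end{proposition}

The set
\[
\hat\Gamma=\{\hat p_-,\hat p_+\}\cup\{\hat q_j,\hat R\hat q_j\;;\;j\in\mathbb Z\}
\]
is therefore compact, and invariant under $\hat\Pi$ and $\hat R$.

\subsection{Arcs between symmetric points}

\begin{definition}
An $\varepsilon$-chain of length $L$ is a sequence $u_0,\dots,u_L$ in $\hat S$ with $u_0,u_L\in\Fix\hat R$ and $|\hat\Pi u_i-u_{i+1}|\le\varepsilon$ for $0\le i<L$. An arc is a $0$-chain.
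\end{definition}

An arc is half of the symmetric periodic orbit
\begin{equation}\label{e:per}
u_0,\dots,u_L,\hat Ru_{L-1},\dots,\hat Ru_1
\end{equation}
of $\hat\Pi$. Chains with polynomially small jumps can be corrected to arcs. Put $\beta=1+3/\alpha$.

\begin{proposition}\label{p:shadow}
There is $\delta>0$ such that the following holds for all large $L$. For every $L^{-\beta}$-chain $(u_i)$ of length $L$ within distance $\delta$ of $\hat\Gamma$, there is an arc $(u_i')$ of length $L$ with $|u_i'-u_i|\le1/L$ for all $i$. In particular the two have the same itinerary.
\end{proposition}

\subsection{Doubling}

The next statement is the core of the proof. Put $D=\beta n(d+1)+1$.

\begin{proposition}\label{p:double}
Let $L$ be sufficiently large. Suppose that $\hat\Gamma$ contains $N\ge1$ chains of length $L$, with jumps at most $L^{-\beta}$ and with distinct itineraries. Then there is a compact $\Pi$-invariant set $Z$ within distance $2/L$ of $\Gamma$ such that
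\[
\htop(\Pi|Z)\ge\frac{\log N-D\log(4L)}{L}.
\]
The itinerary of each point of $Z$ is a concatenation of the $N$ given words and their reverses, with consecutive words overlapping in one symbol.
\end{proposition}

\begin{proof}
Assume $2/L<\delta$ and put $L_k=2^kL$. We construct sets $\mathcal A_k$ of $N_k$ arcs of length $L_k$. The arcs in $\mathcal A_k$ will have distinct itineraries and lie within distance $\sum_{i=0}^k1/L_i<2/L$ of $\hat\Gamma$. Proposition~\ref{p:shadow} provides $\mathcal A_0$, with $N_0=N$.

Suppose $\mathcal A_k$ is given. The $\delta$-neighbourhood of $\hat\Gamma$ is a bounded subset of a space of dimension $n(d+1)$. As $L$ is large, it can be divided into at most $L_{k+1}^D$ cells of diameter at most $L_{k+1}^{-\beta}$. By the Cauchy--Schwarz inequality, there are at least $N_k^2/L_{k+1}^D$ ordered pairs $(u,v)$ of arcs from $\mathcal A_k$ whose last points lie in a common cell. For each such pair form the sequence
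\[
u_0,\ \dots,\ u_{L_k-1},\ v_{L_k},\ \hat Rv_{L_k-1},\ \dots,\ \hat Rv_0 .
\]
Since $\hat Rv_{L_k}=v_{L_k}$ and $\hat\Pi\hat Rv_i=\hat Rv_{i-1}$, its only jump has size $|u_{L_k}-v_{L_k}|$. It is thus an $L_{k+1}^{-\beta}$-chain of length $L_{k+1}$. It is no further from $\hat\Gamma$ than $u$ and $v$ are. Its itinerary determines those of $u$ and $v$, and hence the pair. Applying Proposition~\ref{p:shadow} to each of these chains, we obtain $\mathcal A_{k+1}$, with
\[
\frac{\log N_{k+1}}{L_{k+1}}\ge\frac{\log N_k}{L_k}-D\,\frac{\log L_{k+1}}{L_{k+1}} .
\]
Now $\sum_{k\ge1}L_k^{-1}\log L_k=L^{-1}\log(4L)$. So, for every $k$,
\begin{equation}\label{e:count}
\frac{\log N_k}{L_k}\ge\frac{\log N-D\log(4L)}{L}.
\end{equation}

Extend all arcs in all $\mathcal A_k$ to periodic orbits as in \eqref{e:per}. Let $\hat Z$ be the closure of the union of these orbits, and let $Z$ be its projection to $S$. Then $Z$ is compact and invariant, lies within $2/L$ of $\Gamma$, and has itineraries of the stated form. These itineraries make up a subshift that is a factor of $\Pi|Z$. It has at least $N_k$ words of length $L_k+1$ for each $k$, so \eqref{e:count} bounds its entropy from below.
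\end{proof}

\begin{remark}
The construction gives two further facts. By \eqref{e:count}, when the bound is positive, the number of itineraries of symmetric periodic points of period $2L_k$ grows exponentially with $L_k$. Also, the matrices occurring in $\hat Z$ form a compact set of matrices of rank $d$. So each point of $Z$ has a $d$-dimensional tangent plane on which $C^{-1}|v|\le|D\Pi^iv|\le C|v|$ for all $i\in\mathbb Z$.
\end{remark}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For large $K$ consider two blocks of $4K$ points of $\hat\Gamma$. The first consists of $4K$ copies of $\hat p_-$. The second is
\[
\hat p_-,\ \hat q_{-K+1},\dots,\hat q_{K-1},\ \hat p_+,\ \hat R\hat q_{K-1},\dots,\hat R\hat q_{-K+1}.
\]
Concatenate $K$ blocks, each of either kind, and append $\hat p_-$. This yields $2^K$ chains of length $L=4K^2$ with distinct itineraries. By Proposition~\ref{p:frames} their jumps are at most $C\theta^K\le L^{-\beta}$. Proposition~\ref{p:double} gives a set $Z$ within $2/L$ of $\Gamma$ with
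\[
\htop(\Pi|Z)\ge\frac{K\log2-D\log(16K^2)}{4K^2}>0 .
\]
The flow orbits through $Z$ form a compact set, which lies in a prescribed neighbourhood of $\Delta$ once $K$ is large. The flow on it is a suspension of $\Pi|Z$ with bounded return time, and so has positive entropy.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:sharp}]
Write $\hat p=\hat p_\pm$ and let $L=\lfloor e^{\kappa K}\rfloor$ with $\kappa>0$ small. Take a word $\omega_0\cdots\omega_L$ of $\Sigma_K$ whose first $K$ and last $K$ symbols are $0$. Put $u_i=\hat q_{i-j}$ if $\omega_j=1$ and $|i-j|\le K/3$, and put $u_i=\hat p$ if there is no such $j$. This is a chain with the given itinerary. Its jumps are at most $C\theta^{K/3}$, which is below $L^{-\beta}$ if $\kappa$ is small and $K$ is large.

The middle part of the word is an arbitrary word of $\Sigma_K$, so there are $N\ge e^{(L-2K)h_K}$ such chains. Concatenations of these words and their reverses belong to $\Sigma_K$. For large $K$ the set $Z$ of Proposition~\ref{p:double} therefore lies in $\Lambda_K$, and
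\[
\htop(\Pi|\Lambda_K)\ge h_K-\frac{2Kh_K+D\log(4L)}{L}\ge h_K-CKe^{-\kappa K}.\qedhere
\]
\end{proof}

\section{Invariant splitting and shadowing}\label{s:shadow}

We write $W^s,W^u$ for the stable and unstable manifolds of $\Pi$, and $P_\pm$ for the manifolds of fixed points through $p_\pm$. At $p_\pm$ we have the spectral splitting $\RR^n=E^s\oplus E^u\oplus E^c$. Both $D\Pi$ and $R$ are the identity on $E^c(p_\pm)=T_{p_\pm}P_\pm$.

At $q_j$ let $E^s$, $E^{cs}$, $E^u$, $E^{cu}$ be the tangent spaces of $W^s(p_+)$, $W^s(P_+)$, $W^u(p_-)$, $W^u(P_-)$, and put $E^c=E^{cs}\cap E^{cu}$. Condition \eqref{e:st} says that $\RR^n=E^u\oplus E^{cs}=E^s\oplus E^{cu}$. It follows that $\dim E^c=d$ and
\begin{equation}\label{e:split}
\RR^n=E^s\oplus E^u\oplus E^c .
\end{equation}
We carry this splitting to the points $Rq_j$ by $R$, exchanging $s$ and $u$. It is then defined and invariant on all of $\Gamma$.

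\begin{proof}[Proof of Proposition~\ref{p:frames}]
This is an asymptotic integration in the manner of Levinson \cite{lev48}. Let $A=D\Pi(p_+)$, take $v_0\in E^{cs}(q)$, and put $v_j=D\Pi^j(q)v_0$. Since $q_j\to p_+$ exponentially and $D\Pi$ is H\"older,
\[
v_{j+1}=Av_j+g_j,\qquad |g_j|\le C\theta^j|v_j| .
\]
Superscripts will denote components in the splitting at $p_+$, measured in norms adapted to $A$. As $E^{cs}(q_j)$ tends to $E^s(p_+)\oplus E^c(p_+)$, we have $|v_j|\le C(|v_j^s|+|v_j^c|)$ for large $j$. The sum $|v^s_j|+|v^c_j|$ then grows by a factor at most $1+C\theta^j$ in step $j$, so $v_j$ is bounded. Consequently there is $v_\infty\in E^c(p_+)$ such that, for $j\ge J\ge0$,
\begin{gather*}
v_j^s=A^{j-J}v_J^s+\sum_{J\le i<j}A^{j-i-1}g_i^s,\\
v_j^u=-\sum_{i\ge j}A^{j-i-1}g_i^u,\qquad
v_j^c=v_\infty-\sum_{i\ge j}g_i^c .
\end{gather*}
Thus $v_j\to v_\infty$ exponentially.

If $v_\infty=0$, these formulas give
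\[
\sup_{j\ge J}|v_j|\le C|v_J^s|+C\theta^J\sup_{j\ge J}|v_j|,
\]
so for a fixed large $J$ the vector $v_J^s$ determines $v_0$. The kernel of $v_0\mapsto v_\infty$ thus has dimension at most $m$. It contains $E^s(q)$ and hence equals it. So $v_0\mapsto v_\infty$ maps $E^c(q)$ isomorphically onto $E^c(p_+)$. The same holds in backward time. Let the columns of $V$ be a basis of $E^c(q)$, and let $V_\pm$ be the limits of $D\Pi^j(q)V$. This proves the first assertion.

If $q\in\Fix R$, then $R$ preserves $E^c(q)$ and exchanges $E^s(q)$ with $E^u(q)$. Since $\dim\Fix R=m+d$, it is the identity on $E^c(q)$. Hence $\hat R\hat q_0=\hat q_0$, so $\hat R\hat q_j=\hat q_{-j}$, and in the limit $\hat p_-=\hat R\hat p_+=\hat p_+$.
\end{proof}

\begin{lemma}\label{l:frame}
On a compact neighbourhood of $\hat\Gamma$ there is a continuous family of isomorphisms $F(u):\RR^m\times\RR^m\times\RR^d\to\RR^n$, $u=(x,V)$, with
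\begin{equation}\label{e:F}
F(u)(0,0,c)=Vc,\qquad RF(u)(a,b,c)=F(\hat Ru)(b,a,c).
\end{equation}
Moreover, there is $\lambda<1$ such that for $u\in\hat\Gamma$,
\begin{equation}\label{e:diag}
F(\hat\Pi u)^{-1}D\Pi(x)F(u)=\diag(A^s,A^u,I),
\end{equation}
where $\|A^s\|\le\lambda$ and $\|(A^u)^{-1}\|\le\lambda$.
\end{lemma}

\begin{proof}
We first check that \eqref{e:split} is continuous on $\Gamma$. As $j\to+\infty$, we have $E^s(q_j)\to E^s(p_+)$ by the stable manifold theorem, and $E^c(q_j)\to E^c(p_+)$ by the preceding proof. For large $j$, write $E^u(q_j)$ as the graph of a linear map $G_j:E^u(p_+)\to E^{cs}(q_j)$. With respect to the splittings $E^u(p_+)\oplus E^{cs}(q_j)$, the map $D\Pi(q_j)$ is block triangular and tends to $D\Pi(p_+)$. In adapted norms this gives $\|G_{j+1}\|\le\theta\|G_j\|+o(1)$, so $G_j\to0$. The limit $j\to-\infty$ is treated in the same way.

Each orbit in $\Gamma$ spends a bounded time away from $p_\pm$, so $E^s$ is uniformly contracted. Choose a continuous inner product on $E^s$ in which $\|D\Pi|E^s\|\le\lambda<1$. As $\Gamma$ is compact and totally disconnected, there is a continuous orthonormal frame $B(x):\RR^m\to E^s(x)$. Extend the matrix function $B$ continuously to a neighbourhood of $\Gamma$ and set
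\[
F(x,V)(a,b,c)=B(x)a+RB(Rx)b+Vc .
\]
This map is invertible on $\hat\Gamma$, hence nearby, and it satisfies \eqref{e:F}. Invariance of the splitting gives \eqref{e:diag}, and reversibility gives $A^u(x)=A^s(R\Pi x)^{-1}$.
\end{proof}

Now let $u_i=(x_i,V_i)$ be an $\varepsilon$-chain of length $L$ within $\delta$ of $\hat\Gamma$, and write $F_i=F(u_i)$. Let $A_i$ be the linear map that agrees with $D\Pi(x_i)$ on $F_i(\RR^m\times\RR^m\times\{0\})$ and satisfies $A_iV_i=V_{i+1}$. Since $\|D\Pi(x_i)V_i-V_{i+1}\|\le\varepsilon$, we have
\begin{equation}\label{e:Ai}
\|A_i-D\Pi(x_i)\|\le C\varepsilon .
\end{equation}
Finite sequences of vectors are given the supremum norm.

\begin{lemma}\label{l:linear}
If $\delta$ and $\varepsilon$ are small, there is a linear operator $\mathcal G$ that assigns to $g=(g_0,\dots,g_{L-1})$ a solution $\xi=(\xi_0,\dots,\xi_L)$ of
\[
\xi_{i+1}=A_i\xi_i+g_i,\qquad R\xi_0=\xi_0,\qquad R\xi_L=\xi_L .
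\]
It satisfies $\|\mathcal G\|\le C_1L$. Neither $C_1$ nor the required smallness depends on $L$ or on the chain.
\end{lemma}

\begin{proof}
Write $\xi_i=F_i(a_i,b_i,c_i)$. By \eqref{e:F} the boundary conditions read $a_0=b_0$ and $a_L=b_L$. By the definition of $A_i$, the equations take the form
\begin{align*}
(a_{i+1},b_{i+1})&=H_i(a_i,b_i)+e_i,\\
c_{i+1}&=c_i+H_i'(a_i,b_i)+e_i',
\end{align*}
with $\|e\|,\|e'\|\le C\|g\|$ and $\|H'_i\|\le C$. Use the norm $\max(|a|,|b|)$. For small $\delta$ and $\varepsilon$, uniform continuity shows that each $H_i$ is within $(1-\lambda)^2/4$ of a matrix $\diag(A_i^s,A_i^u)$ as in \eqref{e:diag}.

Suppose first that $H_i$ equals this diagonal matrix. Any solution satisfies
\[
|a_i|\le\lambda^i|a_0|+\frac{\|e\|}{1-\lambda},\qquad
|b_i|\le\lambda^{L-i}|b_L|+\frac{\|e\|}{1-\lambda}.
\]
So $t=\max(|a_0|,|b_L|)=\max(|b_0|,|a_L|)$ obeys $t\le\lambda t+\|e\|/(1-\lambda)$, and $\|(a,b)\|\le2\|e\|/(1-\lambda)^2$. In general, absorb the difference between $H_i$ and the diagonal matrix into $e_i$. This gives the a priori bound
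\[
\|(a,b)\|\le4\|e\|/(1-\lambda)^2 .
\]
The problem for $(a,b)$ has $2m(L+1)$ equations and as many unknowns, so it is uniquely solvable. Finally put $c_0=0$ and sum the equation for $c_i$, which yields $\|c\|\le CL\|g\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:shadow}]
Let $\varepsilon=L^{-\beta}$ and $r=2C_1L\varepsilon=2C_1L^{-3/\alpha}$. Note that $\varepsilon+r^\alpha\le CL^{-3}$. The points $x_i'=x_i+\xi_i$ form an orbit segment with endpoints in $\Fix R$ provided that $\xi=\mathcal G g(\xi)$, where
\[
g_i(\xi)=\Pi(x_i+\xi_i)-x_{i+1}-A_i\xi_i .
\]
For $\|\xi\|\le r$ and $L$ large, \eqref{e:Ai} and the H\"older continuity of $D\Pi$ give
\[
\|g(\xi)\|\le\varepsilon+C(\varepsilon+r^\alpha)r\le\varepsilon(1+CL^{-2})\le2\varepsilon .
\]
Hence $\xi\mapsto\mathcal Gg(\xi)$ maps the ball $\|\xi\|\le r$ to itself, and has a fixed point by Brouwer's theorem.

It remains to correct the frames. Put $V_i'=V_i+\Xi_i$. The condition $D\Pi(x_i')V_i'=V_{i+1}'$ is equivalent to
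\[
\Xi_{i+1}=A_i\Xi_i+G_i(\Xi),\qquad G_i(\Xi)=(D\Pi(x_i')-A_i)(V_i+\Xi_i).
\]
Here $\|D\Pi(x_i')-A_i\|\le CL^{-3}$. Let $\mathcal G$ act column by column. Then $\Xi\mapsto\mathcal GG(\Xi)$ maps the ball $\|\Xi\|\le1/L$ into the ball of radius $CL^{-2}$, so it has a fixed point for large $L$. This fixed point satisfies $R\Xi_0=\Xi_0$ and $R\Xi_L=\Xi_L$. Therefore $u_i'=(x_i',V_i')$ is the required arc.
\end{proof}

\section{Growth in the center directions}\label{s:upper}

We turn to the upper bound in Theorem~\ref{t:sharp}. The point is that reversibility prevents orbits with a common itinerary from separating at more than an exponentially small rate.

Let $\eta$ be symmetric and write $p=p_\pm$. Now $\hat\Gamma$ projects homeomorphically onto $\Gamma$, so we may regard $F|\hat\Gamma$ as a function $F(x)$ on $\Gamma$. Extend it continuously to a neighbourhood. For $v=F(x)(a,b,c)\neq0$ put $|v|_x=\max(|a|,|b|,|c|)$. Call $v$ \emph{stable} if $|a|=|v|_x$, \emph{unstable} if $|b|=|v|_x$, and \emph{central} if it is neither.

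Fix $1<\nu<\mu<1/\lambda$. For $x$ within $\delta_1$ of $\Gamma$ and $|x'-x|\le\delta_1$, put
\[
B(x,x')=\int_0^1D\Pi(x+t(x'-x))\,dt,
\]
so that $\Pi x'-\Pi x=B(x,x')(x'-x)$. We view $B=B(x,x')$ as a map from vectors at $x$ to vectors at $\Pi x$. If $\delta_1$ is small, the following hold in the norms just defined.
\begin{enumerate}[(a)]
\item $B$ maps unstable vectors to unstable vectors, and $B^{-1}$ maps stable vectors to stable vectors. In both cases the norm grows by a factor at least $\mu$.
\item If $v$ and $Bv$ are central, the ratio of their norms lies in $[\nu^{-1},\nu]$.
\item If $x$ is within $\delta_1$ of $p$ or $q$, and $Rv=-v$, then $v$ is not central.
\end{enumerate}
Properties (a) and (b) follow from \eqref{e:diag} by continuity. For (c), observe that at $p$ and $q$ the equation $Rv=-v$ forces $c=0$, by \eqref{e:F}. Let $\Theta\ge\max(2,\mu)$ bound the Euclidean norms of all $B^{\pm1}$.

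Choose $J$ with $|q_i-p|<\delta_1/4$ for $|i|>J$. If $U$ is small enough, every full orbit $(x_i)$ in $U$, with itinerary $\omega$, satisfies
\begin{equation}\label{e:follow}
\begin{aligned}
|x_i-q_{i-j}|&\le\delta_1/2&&\text{if }\omega_j=1\text{ and }|i-j|\le J,\\
|x_i-p|&\le\delta_1/2&&\text{if there is no such }j .
\end{aligned}
\end{equation}
Indeed, points of $U\cap S_1$ are close to $q$, and points of $U$ further than $\delta_1/2$ from $p$ are close to some $q_i$ with $|i|\le J$.

Let $(x_i)$ and $(x_i')$ be distinct orbits in $U$ with the same itinerary $\omega$. Put $\xi_i=x_i'-x_i$ and $B_i=B(x_i,x_i')$. By \eqref{e:follow} we have $|\xi_i|\le\delta_1$ for all $i$. So every $\xi_i$ is central by (a), and (b) gives
\begin{equation}\label{e:slow}
|\xi_{i+j}|\le C\nu^{|j|}|\xi_i| .
\end{equation}

\begin{lemma}\label{l:reflect}
There is $\kappa\in(0,1/2)$ such that, if $\ell$ is large and $\omega_i=0$ for $0<|i|<\ell$, then
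\[
|\xi_i|\le(1+C\theta^\ell)|\xi_{-i}|\qquad\text{for }0\le i\le\kappa\ell .
\]
\end{lemma}

\begin{proof}
Consider the mirror orbits $\tilde x_i=Rx_{-i}$ and $\tilde x_i'=Rx'_{-i}$, and restrict to indices $|i|<\ell-J$. By \eqref{e:follow}, $|\tilde x_i-x_i|\le\delta_1$, and $x_0$ is within $\delta_1$ of $p$ or $q$. The vector $\tilde x_0-x_0$ changes sign under $R$. By (c) and (a) it is expanded at rate $\mu$ in one direction of time, so $|\tilde x_0-x_0|\le C\mu^{-\ell}$. Hence $|\tilde x_i-x_i|\le C\mu^{-\ell}\Theta^{|i|}$, and the same holds for $x'$. It follows that $\tilde B_i=B(\tilde x_i,\tilde x_i')$ satisfies
\[
\|\tilde B_i-B_i\|\le C\mu^{-\alpha\ell}\Theta^{|i|}.
\]

Put $\zeta_i=R\xi_{-i}-\xi_i$. Then $\zeta_{i+1}=B_i\zeta_i+(\tilde B_i-B_i)R\xi_{-i}$. Let $(v_i)$ solve $v_{i+1}=B_iv_i$ with $v_0=\zeta_0$. Variation of constants gives
\begin{equation}\label{e:zv}
|\zeta_i-v_i|\le C\mu^{-\alpha\ell}\Theta^{2|i|}|\xi_0| .
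\end{equation}
Choose $\kappa_1\in(0,1/2)$ with $\Theta^{2\kappa_1}<\mu^\alpha$, and let $j=\lfloor\kappa_1\ell\rfloor$. Since $Rv_0=-v_0$, we can use (c) and (a) once more. Together with \eqref{e:slow} and \eqref{e:zv} they yield
\[
\mu^j|\zeta_0|\le C\max(|v_j|,|v_{-j}|)\le C\nu^j|\xi_0| .
\]
Combining this with \eqref{e:zv} and $|\xi_0|\le\Theta^i|\xi_{-i}|$, we find for $0\le i\le j$ that
\[
|\zeta_i|\le C\bigl((\nu/\mu)^{\kappa_1\ell}+\mu^{-\alpha\ell}\bigr)\Theta^{3i}|\xi_{-i}| .
\]
For $i\le\kappa\ell$ with $\kappa$ small, this is at most $C\theta^\ell|\xi_{-i}|$. The lemma follows because $R$ is an isometry.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:sharp}]
Let the two orbits lie in $\Lambda_K$. Put $s=\lfloor\kappa K\rfloor-1$ and $\rho_i=|\xi_i|+|\xi_{i+1}|$. If $\omega_j=1$, apply Lemma~\ref{l:reflect} centered at time $j$, with $\ell=K$ and $i=s,s+1$. This gives
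\[
\rho_{j+s}\le(1+C\theta^K)\rho_{j-s-1}.
\]
If $j$ is further than $s$ from every visit to $S_1$, apply it with $\ell=s$ and $i=1$. This gives $\rho_j\le(1+C\theta^s)\rho_{j-1}$. Since $2s<K$, the time intervals of these two kinds tile the time axis. Therefore
\[
|\xi_i|\le C_K\,e^{i\varepsilon_K}|\xi_0|\quad\text{for all }i\ge0,\qquad \varepsilon_K=C\theta^s,
\]
with $C_K$ depending only on $K$. The set of points of $\Lambda_K$ with a given itinerary is a compact subset of $\RR^n$, so its entropy is at most $n\varepsilon_K$.

By Bowen's inequality \cite[Theorem~17]{bow71}, the entropy of a continuous map of a compact metric space is at most the entropy of a factor plus the supremum of the entropies of the fibers. Hence $\htop(\Pi|\Lambda_K)\le h_K+n\varepsilon_K$, and $\varepsilon_K$ is exponentially small in $K$.
\end{proof}

\section{Tangencies}\label{s:tangent}

For surface diffeomorphisms a topological crossing of separatrices suffices for positive entropy \cite{burwei95}. Here we show that a symmetric tangency of finite order is a crossing, and that it produces strongly transverse orbits with two excursions.

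\begin{proof}[Proof of Theorem~\ref{t:tangent}]
Parametrize $P$ by points $p(a)$, with $a$ near $0\in\RR^d$. Each curve $W^u(p(a))$ meets $\Fix R$ transversely near $q$. The intersection points form a $d$-dimensional manifold $Q\subset W^u(P)\cap W^s(P)$. Within each of the two sheets, $Q$ is transverse to the curves $W^u(p(a))$, respectively $W^s(p(a))$.

Let $k(a)\ge1$ be the order to which a defining function of $W^s(P)$ vanishes on $W^u(p(a))$ at $Q$. In case (i), $k(0)$ is finite. In case (ii) the curves are analytic and depend analytically on $a$, so $k(a)$ is finite for some arbitrarily small $a$. Now $k(a)$ is upper semicontinuous. After an arbitrarily small change of the base parameter, we may therefore assume that it is a finite constant $k$. If $k=1$, Theorem~\ref{t:main} applies.

Let $k\ge2$, so that the sheets are tangent along $Q$. Near $q$ take coordinates $(\sigma,t,a)$ with $R(\sigma,t,a)=(-\sigma,t,a)$ and $Q=\{\sigma=t=0\}$. The common tangent space is $R$-invariant, contains $TQ$ and is transverse to $\Fix R$, so it is $\{t=0\}$. The sheets are thus graphs $t=g(\sigma,a)$ and $t=g(-\sigma,a)$. Their difference is odd in $\sigma$, and hence $k$ is odd.

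Near $p$ take smooth coordinates $(x,y,z)\in\RR\times\RR\times\RR^d$ with $R(x,y,z)=(y,x,z)$ and
\[
W^s_{\mathrm{loc}}(p(a))=\{y=0,\,z=a\},\qquad W^u_{\mathrm{loc}}(p(a))=\{x=0,\,z=a\}.
\]
The construction in \cite[Section~3]{hlt} applies for any $d$. On a small box, after replacing the local map by its square if necessary,
\[
\Pi(x,y,z)=(x\mathsf a,\ y\mathsf b,\ z+xy\mathsf c),
\]
where $\mathsf a,\mathsf b,\mathsf c$ are smooth functions with $0<\mathsf a<\lambda<1$ and $\mathsf b>1/\lambda$. A fixed iterate carries a neighbourhood of $q$ in $W^u(P)$ to a hypersurface
\[
\mathcal W=\{y=s^kw(x,z)\},\qquad s=x-x_*(z),\quad w\ne0,
\]
inside the box. We may assume $x_*>0$. The image of $W^u(p)$ is a curve $\mathcal C\subset\mathcal W$ parametrized by $s$. Since $k$ is odd, $y>0$ on one half of $\mathcal C$.

Fix a large $j$, and let $(x_i,y_i,z_i)$ be the iterates of a point on that half. For $s$ close to $0$ we have $y_j<x_j$. As long as $y_j\le x_j$, we have for $0\le i\le j$
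\[
x_i\le\lambda^i,\qquad y_i\le\lambda^{2j-i},\qquad |z_i-z_0|\le C\lambda^j,\qquad |s|\le C\lambda^{2j/k},
\]
so the segment stays inside the box. Increasing $|s|$, we therefore reach a value with $x_j=y_j$. The point $e=(x_j,y_j,z_j)$ then lies in $W^u(p)\cap\Fix R$. Its orbit is symmetric and homoclinic, and lies in a prescribed neighbourhood of $\gamma\cup\eta$ if $j$ is large. We show that it is strongly transverse.

Along the segment use the coordinates $X=\log x$, $Y=\log y$, $Z=jz$. In these, the derivative of $\Pi$ at step $i$ and its inverse are $I+O(\lambda^i+1/j)$. Their $Y$-columns and $Z$-rows differ from those of $I$ by $O(j\lambda^j)$. Hence $T=D\Pi^j$ and $T^{-1}$ are bounded uniformly in $j$, and as $j\to\infty$ both have the form
\[
\begin{pmatrix}*&0&*\\ *&1&*\\ 0&0&I\end{pmatrix}+o(1).
\]
In particular their upper left entries are bounded away from zero.

Along $\mathcal C$ we have $dY/ds=k/s+O(1)$, while $dX/ds$ and $dZ/ds$ are $O(j)$. As $js\to0$, the tangent direction of $\mathcal C$ is $\partial_Y+o(1)$, and so is its image under $T$. Thus a vector $v$ spanning $T_eW^u(p)$ is transverse to $\Fix R=\{X=Y\}$, and $v-Rv$ is a nonzero multiple of $\partial_X-\partial_Y$.

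Next, a tangent vector to $\mathcal W$ with bounded $(X,Y,Z)$-components has $ds=O(s)$. Since $ds=x\,dX-j^{-1}Dx_*\,dZ$, its $X$-component is $o(1)$. The bounded vector $T^{-1}(\partial_X-\partial_Y)$ is therefore not tangent to $\mathcal W$. So $v-Rv$ does not lie in the hyperplane $T_eW^u(P)$. As $v$ does, $Rv$ does not. But $Rv$ spans $T_eW^s(p)$. This is the second condition in \eqref{e:st}, and the first is its mirror image. Theorem~\ref{t:main} completes the proof.
\end{proof}

\section{Examples}\label{s:examples}

Let $T$ be a smooth diffeomorphism of the plane that is reversed by an involution $R_0$. Let $\phi$ be a smooth function with $\phi\circ R_0=\mp\phi$. Then
\begin{equation}\label{e:ex}
\Pi(w,z)=(Tw,\ z+\phi(w)+\phi(Tw))
\end{equation}
is reversed by $R(w,z)=(R_0w,\pm z)$, and its suspension is a reversible flow in dimension four. In each example $0$ is a saddle of $T$ with a homoclinic point $w_*\in\Fix R_0$, and $\phi$ is supported near $w_*$ with $\phi(w_*)=0$. We have $P=\{w=0\}$, $p=(0,0)$ and $q=(w_*,0)$. Since $W^{s,u}(P)=W^{s,u}(0)\times\RR$, the orbit of $q$ is strongly transverse whenever $w_*$ is transverse. The fiber maps are translations, so by Bowen's inequality they contribute no entropy.

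\subsection{Coinciding sheets}\label{ss:coincide}

Let $T$ be the time-one map of $\ddot v=v-v^3$, with $R_0(v,\dot v)=(v,-\dot v)$ and $w_*=(\sqrt2,0)$. Take the upper signs, and $\phi=\dot v$ near $w_*$. Near $q$, the curves $W^u(p)$ and $W^s(p)$ are the graphs $z=\dot v$ and $z=-\dot v$ over the separatrix. They are transverse to $\Fix R$ and have different tangents. Yet $W^u(P)=W^s(P)$, and the entropy is zero because $T$ is integrable. So some hypothesis that separates the two sheets is needed.

\subsection{A family that is not pointwise symmetric}\label{ss:zero}

Let $\lambda=1/10$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Put
\begin{gather*}
G(v)=(\lambda^{-1}+\lambda)v-(\lambda^{-1}-\lambda)\chi(v),\\
T(u,v)=(v,G(v)-u),\qquad R_0(u,v)=(G(v)-u,v).
\end{gather*}
The bounded orbits $(v_{i-1},v_i)$ with no $v_i$ in $(1/3,2/3)$ are given by $v_i=\sum_j\lambda^{|i-j|}\omega_j$, $\omega\in\{0,1\}^{\mathbb Z}$. The point $w_*=(\lambda,1)$ is a transverse homoclinic point. Near it define coordinates $(x,y)$ by $u=\lambda+\lambda^{-1}x+\lambda y$ and $v=1+x+y$. Then $R_0(x,y)=(y,x)$, and an orbit with $\omega_0=1$ passes through
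\begin{equation}\label{e:xy}
x=\sum_{j>0}\lambda^j\omega_{-j},\qquad y=\sum_{j>0}\lambda^j\omega_j .
\end{equation}

Take the lower signs, and $\phi\ge0$ with $\phi=x^2+y^2$ near $w_*$. Then $P$ is $R$-invariant, and $q$ is a symmetric, strongly transverse homoclinic point of the symmetric point $p$. The coordinate $z$ never decreases. So a recurrent orbit near $\Gamma$ can visit $S_1$ only at $x=y=0$, and such points are not recurrent. All invariant measures near $\Gamma$ are thus carried by $P$, and the entropy is zero.

\subsection{Loss of entropy}

Keep $T$ from Section~\ref{ss:zero}, but take the upper signs and $\phi=xy(x-y)$ near $w_*$. Theorem~\ref{t:sharp} applies with $m=d=1$. We let $S$ contain the whole orbit of $q$ under \eqref{e:ex}, so that \eqref{e:ex} is the return map.

\begin{proposition}\label{p:deficit}
In this example there is $\theta_1>0$ such that $\htop(\Pi|\Lambda_K)\le h_K-\theta_1^K$ for all large $K$.
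\end{proposition}

\begin{proof}
We use Erd\H{o}s's argument for the Littlewood--Offord problem \cite{erd45}. Describe an itinerary with finitely many symbols $1$ by the list $\mathbf k$ of gaps between them, all at least $K$. Write $|\mathbf k|$ for the sum of the gaps and $\Phi(\mathbf k)$ for the total change of $z$ along the corresponding orbit. Call $\mathbf k$ admissible if it occurs in the itinerary of a point of $\Lambda_K$. In that case $|\Phi(\mathbf k)|\le C$, because $z$ is bounded on $U$ and the influence of distant symbols in \eqref{e:xy} decays exponentially.

At a visit between gaps $k$ and $k'$ we have
\[
\phi=\lambda^{k+k'}(\lambda^k-\lambda^{k'})+O(\lambda^{4K}).
\]
Consider the block $\mathbf a=(K,K+1,K+2,K)$ and its reverse $\bar{\mathbf a}$. Over the three inner visits of $\mathbf a$, the main terms add up to
\[
\sigma_K=\lambda^{3K}(1-\lambda)(\lambda-\lambda^2)(1-\lambda^2).
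\]
For $\bar{\mathbf a}$ they add up to $-\sigma_K$. Replacing $\bar{\mathbf a}$ by $\mathbf a$ changes the contributions of all other visits by $O(\lambda^{4K})$ in total. So for large $K$, each such replacement increases $\Phi$ by more than $\sigma_K$.

Choose $4r$ gaps independently, the value $k\ge K$ having probability $e^{-kh_K}$, see \eqref{e:hK}. Group them into $r$ blocks of four. Each block equals $\mathbf a$ or $\bar{\mathbf a}$ with probability $\pi_K\ge2^{-4K-2}$, and the two are equally likely. Condition on the positions of these special blocks, say $N$ in number, and on all other blocks. The choices for which $\Phi$ lies in a given interval of length $\sigma_K$ form an antichain in $\{\bar{\mathbf a},\mathbf a\}^N$. By Sperner's theorem they have probability at most $2^{-N}\binom{N}{\lfloor N/2\rfloor}\le(N+1)^{-1/2}$. Since $\mathbb E\,(N+1)^{-1}\le(r\pi_K)^{-1}$, we obtain
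\[
\mathbb P(\mathbf k\text{ is admissible})\le C\sigma_K^{-1}(r\pi_K)^{-1/2}\le\tfrac14
\]
for a suitable $r\le C^K$.

As $h_K\ge(\log2)/K$, a single gap satisfies $\mathbb E\,e^{2tk}\le e^{CtK}$ for $0\le t\le h_K/4$. Take $t=c/(rK)$ with $c>0$ small. By the Cauchy--Schwarz inequality, the sum over admissible lists of $4r$ gaps obeys
\[
\sum_{\mathbf k}e^{-(h_K-t)|\mathbf k|}\le\tfrac12\bigl(\mathbb E\,e^{2tk}\bigr)^{2r}<1 .
\]
Every word in an itinerary of $\Lambda_K$ consists of some number of such lists, fewer than $4r$ further gaps, and a run of zeros at either end. The sum of $e^{-(h_K-t)\cdot\text{length}}$ over all these words therefore converges. Hence the entropy is at most $h_K-t$, and $t\ge\theta_1^K$ for some $\theta_1>0$.
\end{proof}

\end{document}
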